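# Sheaves on stratified spaces from a small-simplices lemma

Claude

*Autonomous unpublished manuscript*

**Abstract.** We give a short proof of the main theorem of Ayala, Francis and Tanaka's *Local structures on stratified spaces*, in its absolute, relative and structured forms. The geometric input is one explicit isotopy that shrinks a cone. Together with barycentric subdivision, it shows that embeddings of a cone form a cosheaf, and the theorem follows by Kan extension. No tubular neighbourhoods, isotopy extension, resolution of singularities or computation of automorphism groups are needed. The same proof applies to $C^0$ stratified spaces.

## 1. The theorem

Let $\mathrm{Snglr}$ be the ∞-category of conically smooth stratified spaces and open embeddings. Let $\mathrm{Bsc}$ be the full subcategory of basics $\mathbb R^i\times C(Z)$, and put $\mathrm{Entr}(X)=\mathrm{Bsc}_{/X}$. Presheaves take values in spaces, and all limits and colimits are homotopy limits and colimits. A sheaf on $X$ is *constructible* if its pullback to each stratum is locally constant.

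Let $\mathcal M\to\mathrm{Snglr}$ be a right fibration, and let $\mathcal M_0\subset\mathcal M$ be the full subcategory over $\mathrm{Bsc}$. An object $M$ over $X$ restricts to open subsets, by the functor
$$\mathrm{Op}(X)\to \mathrm{Snglr}_{/X}\simeq\mathcal M_{/M}\to\mathcal M,\qquad O\mapsto M|_O .$$
A presheaf $F$ on $\mathcal M$ is a *sheaf* if $O\mapsto F(M|_O)$ is a sheaf for every $M$.

**Theorem.**

**(A)** *Restriction $\mathrm{Shv}(\mathcal M)\to\mathrm{PShv}(\mathcal M_0)$ is an equivalence, with inverse right Kan extension.*

**(B)** *For every stratified space $X$, restriction to $\mathrm{Op}(X)$ is an equivalence $\mathrm{Shv}(\mathrm{Snglr}_{/X})\to\mathrm{Shv}^{\mathrm{cbl}}(X)$.*

No bound on the dimension or depth of $X$ is assumed. The equivalences are restriction functors, so they are natural for open embeddings. They give all three forms of the main theorem of [AFT].

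* **Absolute form** [AFT, Theorem 1.2.3]. Taking $\mathcal M=\mathrm{Snglr}$ gives $\mathrm{Shv}(\mathrm{Snglr})\simeq\mathrm{PShv}(\mathrm{Bsc})$.
* **Relative form** [AFT, Theorem 1.2.5]. Taking $\mathcal M=\mathrm{Snglr}_{/X}$ and using (B) gives
$$\mathrm{Shv}^{\mathrm{cbl}}(X)\simeq\mathrm{PShv}(\mathrm{Entr}(X))\simeq\mathrm{Shv}(\mathrm{Snglr}_{/X}).$$
* **Structured form** [AFT, Theorem 1.2.15]. For a right fibration $\mathcal B\to\mathrm{Bsc}$, take $\mathcal M=\mathrm{Mfld}(\mathcal B)$. This is the right fibration whose fibre over $X$ is the space of lifts of $\mathrm{Entr}(X)\to\mathrm{Bsc}$ to $\mathcal B$. Yoneda's lemma gives $\mathcal M_0\simeq\mathcal B$, so $\mathrm{Shv}(\mathrm{Mfld}(\mathcal B))\simeq\mathrm{PShv}(\mathcal B)$. The relative structured statement follows from $\mathcal M_{/M}\simeq\mathrm{Snglr}_{/X}$.

The handlebody theorem of [AFT], and its application to collar-gluings, are separate results and are not treated here.

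### Previous proofs

The difficulty is to show that spaces of embeddings of a basic satisfy descent in the target. In [AFT] this is deduced by identifying the maximal subgroupoid of $\mathrm{Entr}(X)$ with the strata of $X$ (§4.4). That identification uses a computation of the endomorphism spaces of basics by differentiation (§4.3) and the isotopy extension theorem. Isotopy extension and the Kan condition for embedding spaces rest in turn on resolution of singularities, flows and tubular neighbourhoods (§§7–8). Constructible sheaves are then treated by descent for ∞-categories, computations on cones, and induction on depth (§6.1).

Later work gives a better route through this last step. Karlsson, Scheimbauer and Walde [KSW] proved that suitable posets of disks localize to the ∞-category of disks. Arakawa [Ar] did so independently for manifolds. Both complete an outline, given in [AFT2, §2.4], that starts from the same kind of identification of maximal subgroupoids. Constructible sheaves were characterized by their values on conical charts by Volpe [V1, §3] and Porta and Teyssier [PT, §6.2]; see also [DHS, §A.2]. Lurie's theorem [HA, A.9.3] concerns exit paths rather than embeddings, and [AFT] deduce the comparison of the two from the theorem above.

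### What is new

We prove descent directly, by subdividing and shrinking (Proposition 3). The computation of endomorphism spaces is replaced by the short Lemma 2. The proof never determines the homotopy type of an embedding space, and it needs no descent for ∞-categories. From [AFT] we use only definitions.

Smoothness enters only in checking that one formula is conically smooth. Hence the theorem also holds for $C^0$ stratified spaces (§7), which to my knowledge is new. In that setting tubular neighbourhoods can fail to exist [AFT, §8.2], and there are spaces with no conically smooth structure [V2].

Several ideas are borrowed. The subdivision argument is the classical small-simplices argument [Ha, Proposition 2.21]. Shrinking a disk to its germ is familiar from scanning and from [HA, §5.4.1]. Proposition 5 is a variant of the localization arguments of [KSW, Ar] and of Harpaz's weak approximations [Hp]. Lemma 6 is known [V1, PT], by homotopy invariance as in [HPT]. Proofs of both are included.

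## 2. Definitions and background

A *basic* is $U=\mathbb R^i\times C(Z)$, where $Z$ is a compact stratified space, possibly empty. We write its points as $(v,[s,z])$ with $s\ge0$. Its *core* is $\mathbb R^i\times\{*\}$, and its *origin* is $0=(0,*)$.

A conically smooth stratified space has an atlas of basics [AFT, §3.2]. The definition is by induction on the depth $\dim Z+1$ of a basic. The complement $\mathbb R^i\times\mathbb R_{>0}\times Z$ of the core carries the product atlas, whose charts have smaller depth. Basics are locally compact, separable, metrizable and finite-dimensional.

An *embedding* is a morphism of $\mathrm{Snglr}$. As in [AFT, §6], this means an isomorphism onto an open subset with its induced stratification and atlas. For a real affine space $S$, an *$S$-family* $(\varphi_t)_{t\in S}$ of embeddings $Y\to X$ is an embedding $S\times Y\to S\times X$ over $S$. Families can be composed, and pulled back along smooth maps $S'\to S$. We write $\operatorname{im}\varphi=\bigcup_t\varphi_t(Y)$.

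Put $\mathbb A^n=\{t\in\mathbb R^{n+1}:\sum t_j=1\}$, which contains the compact simplex $\Delta^n$. The mapping spaces of $\mathrm{Snglr}$ are the simplicial sets $\mathrm{Emb}(Y,X)$ whose $n$-simplices are the $\mathbb A^n$-families [AFT, §4.1]. We do not need these to be Kan complexes, since any simplicial category presents an ∞-category with the same weak homotopy types of mapping spaces.

Besides basic ∞-category theory (Kan extensions, Quillen's Theorem A, universality of colimits), we use four general facts. None concerns stratifications or embeddings.

* **(F1)** On a space that is locally separable metrizable of finite covering dimension, a map of sheaves is an equivalence if it is one on stalks. This is [HTT, 7.2.3.6 and 7.2.1.17], applied locally.
* **(F2)** Let $Y$ be locally compact Hausdorff, let $p:Y\times[0,1]\to Y$ be the projection, and let $G$ be a sheaf on $Y\times[0,1]$. Then $(p_*G)_y$ is the space of global sections of $G|_{\{y\}\times[0,1]}$ [HTT, 7.3.1.18].
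* **(F3)** The global sections of a locally constant sheaf on $[0,1]$ map by an equivalence to each stalk [HA, A.2.1].
* **(F4)** The fat realization $\|E\|$ of a simplicial set, formed using only face maps, is naturally homotopy equivalent to its usual realization [Se, Appendix A].

## 3. Shrinking a basic

On a basic $U$, define
$$h_\lambda(v,[s,z])=\Big(\frac{v}{\sqrt{1+\lambda^2|v|^2}},\ \Big[\frac{s}{\sqrt{1+\lambda^2s^2}},\,z\Big]\Big),\qquad\lambda\in\mathbb R .$$
Then $h_0=\mathrm{id}$ and $h_\lambda(0)=0$. For $\lambda>0$ we have $h_\lambda(U)=\{|v|<1/\lambda,\ s<1/\lambda\}$. Since $Z$ is compact, these sets form a neighbourhood basis of $0$.

**Lemma 1.** *(a) The maps $h_\lambda$ form an $\mathbb R$-family of embeddings, and translations of $\mathbb R^i$ are automorphisms of $U$.*

*(b) Every point $x$ of a stratified space $X$ is $f(0)$ for some embedding $f:U\to X$ of a basic. The sets $fh_\lambda(U)$ form a neighbourhood basis of $x$.*

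*Proof.* (a) Consider self-maps of $\mathbb R^m\times C(Z)$ of the form
$$f(w,[s,z])=(a(w),[s\,b(w,s),z]),$$
where $a$ and $b>0$ are smooth and $(w,s)\mapsto(a(w),s\,b(w,s))$ is a diffeomorphism onto an open subset of $\mathbb R^m\times[0,\infty)$. Translations have this form. So does $(\lambda,u)\mapsto(\lambda,h_\lambda u)$, with $w=(\lambda,v)$.

We check that $f$ satisfies the definition of a morphism of basics [AFT, §§3.1–3.2]. It must be conically smooth along the core, have injective derivative there, and preserve the atlas off the core. Its difference quotient along the core is
$$(t,\xi,w,[s,z])\mapsto\Big(t,\ \frac{a(w+t\xi)-a(w)}t,\ a(w),\ [s\,b(w,ts),z]\Big).$$
This extends continuously to $t=0$, with value
$$Df(\xi,w,[s,z])=(da_w\xi,\ a(w),\ [s\,b(w,0),z]).$$
The map $Df$ is injective and has the same form as $f$, so all iterated derivatives exist. Off the core, $f$ is a smooth open embedding times $\mathrm{id}_Z$. In product charts it again has the form above, with $b=1$, so it preserves the atlas by induction on depth.

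(b) Choose a chart containing $x$. If $x$ lies in its core, translate. Otherwise $x$ lies in a chart of smaller depth, and we repeat. ∎

By (b), strata are manifolds. Let $\delta(x)$ be the dimension at $x$ of the stratum containing $x$. Embeddings preserve $\delta$. On $U=\mathbb R^i\times C(Z)$ we have $\delta=i$ on the core and $\delta>i$ elsewhere. Put $d(U)=\min_U\delta=i$.

**Lemma 2.** *If $f:U\to V$ is an embedding of basics, then $d(U)\ge d(V)$. If equality holds, $f$ is an equivalence in $\mathrm{Snglr}$.*

*Proof.* We have $d(U)=\delta(f(0))\ge d(V)$. If equality holds, then $f(0)$ lies in the core, and after a translation $f(0)=0$. Choose $\lambda$ with $h_\lambda(V)\subset f(U)$, and put $g=f^{-1}h_\lambda:V\to U$. Then $fg=h_\lambda\simeq\mathrm{id}$. Since $g(0)=0$, the same argument gives $g$ a right homotopy inverse. So $g$ is an equivalence, and hence so is $f$. ∎

For an open set $O\subset X$, let $B(O)$ be the poset of open subsets of $O$ that are isomorphic to basics. Call $T:\mathrm{Op}(X)\to\mathrm{Spaces}$ a *cosheaf* if it takes covering sieves to colimit diagrams. For every sheaf $F$ and cosheaf $T$ on $X$,
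$$F(O)\simeq\lim_{V\in B(O)^{\mathrm{op}}}F(V),\qquad \operatorname*{colim}_{V\in B(O)}T(V)\simeq T(O). \tag{1}$$

To see this, take the colimit in $\mathrm{Shv}(X)$ of the sheaves represented by the $V\in B(O)$. Its stalk at $x$ is the classifying space of $\{V\in B(O):x\in V\}$. This poset is empty for $x\notin O$, and it is nonempty and downward directed for $x\in O$ by Lemma 1(b). By (F1), the colimit is the sheaf represented by $O$, which gives the first formula. Applying it to the sheaves $\mathrm{Map}(T(-),K)$, for all spaces $K$, gives the second.

## 4. Small simplices

**Proposition 3.** *For every basic $U$ and stratified space $X$, the functor $O\mapsto\mathrm{Emb}(U,O)$ is a cosheaf on $X$.*

*Proof.* Since $X$ is arbitrary, it suffices to treat a covering sieve $\mathcal U$ of $X$ itself. Put
$$E=\mathrm{Emb}(U,X),\qquad E'=\bigcup_{O\in\mathcal U}\mathrm{Emb}(U,O)\subset E .$$
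For each simplex $\varphi$ of $E'$, the poset $\{O\in\mathcal U:\operatorname{im}\varphi\subset O\}$ has the least element $\operatorname{im}\varphi$, so it is contractible. Computing the homotopy colimit in each simplicial degree therefore gives $\operatorname{colim}_{O\in\mathcal U}\mathrm{Emb}(U,O)\simeq E'$.

It remains to show that $E'\subset E$ is a weak equivalence. By (F4), it suffices to deform any map $(D^k,\partial D^k)\to(\|E\|,\|E'\|)$, $k\ge0$, through maps of pairs into $\|E'\|$. By compactness the map lands in $\|K\|$, where $K$ is a finite set of simplices closed under faces.

We use two homotopies, each built from data of the following kind:

* ordered linear triangulations of the prisms $\Delta^n\times[0,1]$, compatible with face inclusions and having $\Delta^n\times\{0\}$ as a simplex;
* for each $n$-simplex $\varphi$ of $K$, an $(\mathbb A^n\times\mathbb R)$-family $H\varphi$, compatible with faces, with $(H\varphi)_{t,0}=\varphi_t$ and $\operatorname{im}H\varphi\subset\operatorname{im}\varphi$.

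Each $m$-simplex of a prism extends to an affine map $\mathbb A^m\to\mathbb A^n\times\mathbb R$. Pulling $H\varphi$ back along it gives an $m$-simplex of $E$. These simplices assemble into a homotopy $\|K\|\times[0,1]\to\|E\|$. It starts at the inclusion and keeps $\|K\cap E'\|$ inside $\|E'\|$.

*Step 1: subdivide.* Take $(H\varphi)_{t,r}=\varphi_t$. Triangulate the prisms inductively by coning $\Delta^n\times\{0\}\cup\partial\Delta^n\times[0,1]$ to the barycentre of $\Delta^n\times\{1\}$, ordered last. The resulting homotopy replaces the simplices of $K$ by their barycentric pieces.

Repeat this, and apply the Lebesgue number lemma to the finitely many original maps $\Delta^n\to X$, $t\mapsto\varphi_t(0)$. We may then assume that for each $n$-simplex $\varphi$ of $K$ there is $O_\varphi\in\mathcal U$ with
$$\varphi_t(0)\in O_\varphi\qquad\text{for all }t\in\Delta^n .$$

*Step 2: shrink.* Since $\Delta^n$ is compact and $K$ is finite, there is a single $\lambda$ such that $\varphi_th_\lambda(U)\subset O_\varphi$ for all $\varphi\in K$ and $t\in\Delta^n$. To control the rest of $\mathbb A^n$, use the smooth maps
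$$q:\mathbb A^n\to\Delta^n,\qquad q(t)=\frac{(t_0^2,\dots,t_n^2)}{t_0^2+\dots+t_n^2},$$
which commute with face inclusions. Take the standard triangulations of the prisms and
$$(H\varphi)_{t,r}=\varphi_{(1-r)t+r\,q(t)}\circ h_{r\lambda}.$$
At $r=1$ this family has image in $O_\varphi$. So the homotopy ends in $\|E'\|$. ∎

**Corollary 4.** *Let $N\in\mathcal M_0$, and let $M\in\mathcal M$ lie over $X$. Then $O\mapsto\mathrm{Map}_{\mathcal M}(N,M|_O)$ is a cosheaf on $X$.*

*Proof.* Let $N$ lie over $U$. Every morphism in a right fibration is cartesian, so
$$\mathrm{Map}(N,M|_O)\simeq\mathrm{Emb}(U,O)\times_{\mathrm{Emb}(U,X)}\mathrm{Map}(N,M).$$
Pullback preserves colimits of spaces, so Proposition 3 applies. ∎

## 5. Proof of (A)

Let $\iota:\mathcal M_0\to\mathcal M$ be the inclusion. The right Kan extension of $G\in\mathrm{PShv}(\mathcal M_0)$ is
$$(\iota_*G)(M)=\mathrm{Map}_{\mathrm{PShv}(\mathcal M_0)}\big(\mathrm{Map}_{\mathcal M}(\iota(-),M),\,G\big).$$
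Colimits of presheaves are computed objectwise, so Corollary 4 shows that $\iota_*G$ is a sheaf. Since $\iota$ is fully faithful, $\iota^*\iota_*G\simeq G$.

If $F$ is a sheaf, the unit $F\to\iota_*\iota^*F$ is a map of sheaves that is an equivalence on $\mathcal M_0$. By (1) it is an equivalence everywhere. ∎

## 6. Proof of (B)

Let $W$ be the set of inclusions $V\subset V'$ in $B(X)$ with $d(V)=d(V')$. Let $\mathrm{PShv}_W(B(X))$ be the ∞-category of presheaves that invert $W$. The functor $c:B(X)\to\mathrm{Entr}(X)$ inverts $W$ by Lemma 2. It is essentially surjective, because an embedding is isomorphic to the inclusion of its image.

**Proposition 5.** *The functor $c^*:\mathrm{PShv}(\mathrm{Entr}(X))\to\mathrm{PShv}_W(B(X))$ is an equivalence.*

*Proof.* The functor $c^*$ is conservative, and it has the left Kan extension $c_!$ as a left adjoint. So it suffices to show that the unit $F(U)\to(c_!F)(cU)$ is an equivalence whenever $F$ inverts $W$ and $U\in B(X)$.

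Put $T(O)=\mathrm{Map}_{\mathrm{Snglr}_{/X}}(U,O)$. This is a cosheaf by Corollary 4, and $T(X)\simeq *$. Let $\mathcal I\to B(X)$ be the left fibration classified by $T$. Its objects are the pairs $(V,\alpha)$ with $\alpha\in T(V)$. Then
$$(c_!F)(cU)=\operatorname*{colim}_{(V,\alpha)\in\mathcal I^{\mathrm{op}}}F(V),$$
and the unit is the structure map at $(U,\mathrm{id})$.

Let $X'\subset X$ be the union of the images of all embeddings $U\to X$. Then $T(O\cap X')\simeq T(O)$, so (1) gives
$$\operatorname*{colim}_{V'\in B(O\cap X')}T(V')\simeq T(O). \tag{2}$$
Let $\mathcal J\subset\mathcal I$ be the full subcategory of pairs with $V\subset X'$. It contains $(U,\mathrm{id})$ and has three properties.

1. *$F$ inverts every arrow of $\mathcal J$.* Let $(V,\alpha)\in\mathcal J$. Since $\delta\ge d(U)$ on $X'$, we have $d(V)\ge d(U)$. Since $U$ embeds in $V$, we have $d(V)\le d(U)$. So all arrows of $\mathcal J$ lie over $W$.
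2. *$\mathcal J$ is weakly contractible.* Its classifying space is the left side of (2) for $O=X$.
3. *$\mathcal J^{\mathrm{op}}\to\mathcal I^{\mathrm{op}}$ is cofinal.* The classifying space of $\mathcal J\times_{\mathcal I}\mathcal I_{/(V,\alpha)}$ is
$$\operatorname*{colim}_{V'\in B(V\cap X')}\mathrm{fib}_\alpha\big(T(V')\to T(V)\big).$$
This is the fibre over $\alpha$ of the equivalence (2) for $O=V$, so it is contractible. Quillen's Theorem A applies.

Thus $(c_!F)(cU)$ is the colimit of a diagram of equivalences indexed by a weakly contractible ∞-category. Every structure map into such a colimit is an equivalence. ∎

**Lemma 6.** *A sheaf $F$ on $X$ is constructible if and only if it inverts $W$.*

*Proof.* Suppose $F$ inverts $W$. Let $U\in B(X)$ have core $R$. By Lemma 1(b), each $x\in R$ has a neighbourhood basis of sets $V\in B(U)$ with $d(V)=d(U)$. Hence $F(U)\to F_x$ is an equivalence. By (F1), the map from the constant sheaf on $R$ with value $F(U)$ to $F|_R$ is an equivalence. Cores form an open cover of each stratum, so $F$ is constructible.

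Conversely, suppose $F$ is constructible, and identify $U\in B(X)$ with a basic. Fix $\lambda>0$. Let $G$ be the pullback of $F$ along
$$U\times[0,1]\to U,\qquad (u,r)\mapsto h_{r\lambda}(u).$$
Each path $r\mapsto h_{r\lambda}(u)$ stays in one stratum, so $G$ is locally constant on each $\{u\}\times[0,1]$. By (F2) and (F3), the restriction maps $p_*G\to G|_{U\times\{r\}}=h_{r\lambda}^*F$ are equivalences on stalks, hence equivalences by (F1).

Now factor the restriction map of $F$ as
$$F(U)\longrightarrow G(U\times[0,1])\xrightarrow{\ \simeq\ }F(h_{r\lambda}U).$$
The case $r=0$ shows that the first arrow is an equivalence. The case $r=1$ then shows that $F(U)\to F(h_\lambda U)$ is one. Letting $\lambda\to\infty$ gives $F(U)\simeq F_0$. By translation, $F(U)\to F_x$ is an equivalence for every $x$ in the core.

If $V\subset V'$ lies in $W$, any point $x$ in the core of $V$ is also in the core of $V'$. Both $F(V')$ and $F(V)$ map to $F_x$ by equivalences, so $F(V')\to F(V)$ is an equivalence. ∎

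*Proof of (B).* By Lemmas 2 and 6, restriction gives a commutative square
$$\begin{array}{ccc}
\mathrm{Shv}(\mathrm{Snglr}_{/X})&\longrightarrow&\mathrm{Shv}^{\mathrm{cbl}}(X)\\
\downarrow&&\downarrow\\
\mathrm{PShv}(\mathrm{Entr}(X))&\longrightarrow&\mathrm{PShv}_W(B(X)).
\end{array}$$
The left and bottom arrows are equivalences by (A) and Proposition 5. So the right arrow is essentially surjective. It is also fully faithful, because (1) says that every sheaf is right Kan extended from $B(X)$. Hence all four arrows are equivalences. ∎

## 7. The topological case

Define $\mathrm{Snglr}^{C^0}$ as in §2, using the $C^0$ stratified spaces of [AFT, §2.1]. An embedding is now a stratified isomorphism onto an open subset, with no atlas involved.

**Corollary 7.** *Statements (A) and (B) hold for $\mathrm{Snglr}^{C^0}$ and its subcategory of $C^0$ basics.*

*Proof.* Atlases were used only for Lemma 1 and for local finite-dimensionality. Lemma 1(a) is now evident from the formula for $h_\lambda$.

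By definition, $C^0$ stratified spaces are generated from $\emptyset$ by products with $\mathbb R$, open covers, open subsets, and cones on compact spaces. Each operation preserves the property that every point is the origin of a finite-dimensional chart. This is clear for products and covers. For open subsets, shrink the chart by $h_\lambda$. For a cone $C(Z)$, use product charts away from the vertex and the identity chart at the vertex. The latter is finite-dimensional because $Z$ is compact and locally finite-dimensional.

This proves Lemma 1(b) and local finite-dimensionality. The rest of the proof is unchanged. ∎
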